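\documentclass[11pt]{article}
\usepackage[margin=1.1in,a4paper]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}

\title{A second-moment proof of Dittert's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dittert's conjecture says that, among nonnegative $n\times n$ matrices with entry sum $n$, the product of the row sums plus the product of the column sums minus the permanent is largest only at the constant matrix. Pang proved this for $n\ge17$. We give a short proof for $n\ge9$ whose only outside input is the van der Waerden permanent theorem. Each row of a maximizing matrix chooses a column at random, and two estimates of one second moment show that the matrix is doubly stochastic. No scaling, no boundary estimate for the permanent, and no separate treatment of positive matrices is needed. With more careful constants, the same inequality settles every $n\ge4$ without computer assistance.
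\end{abstract}

\section{Introduction}

By the theorem of \citet{Egorychev1981} and \citet{Falikman1981}, conjectured by van der Waerden, the constant matrix has the smallest permanent among doubly stochastic matrices of a given order. Dittert proposed a stronger inequality in which only the total of the entries is prescribed, and unequal row or column sums are penalized through their products. It is Conjecture~28 of \citet{Minc1983}.

Earlier proofs proceed by ruling out zero entries. The orders two and three are due to \citet{Sinkhorn1984} and \citet{Hwang1987}, and \citet{Hwang1986} showed that a maximizer without zero entries is constant. \citet{Pang2026} proved the conjecture for \(n\ge17\) by refining a method of \citet{CheonWanless2012}. There, subset-sum estimates and a cut criterion show that a small dilation of a maximizer dominates a doubly stochastic matrix. The boundary bound of \citet{KnoppSinkhorn1982} then excludes zero entries, and Hwang's theorem completes the proof. \citet{Kafidov2026} shortened and sharpened the dilation step and reached \(n=16\). Exact certificates were given for \(n=4\) by \citet{Li2026} and for \(n=4,5\) by \citet{He2026}. A preprint of \citet{Dai2026} treats all dimensions. It uses the results of Hwang and of Cheon and Wanless, a symbolic analysis of a seven-parameter family of matrices, and a positivity certificate in order four.

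Here we show directly that a maximizer is doubly stochastic, whether or not it has zero entries. This proves the conjecture for \(n\ge9\), and hence Pang's theorem with its equality case (Theorem~\ref{thm:main}). Of the results above, the proof uses only the van der Waerden theorem, which is the doubly stochastic case of the conjecture and is also used by Pang, Kafidov, and Dai et al. The only fact needed about the size of \(n!/n^n\) is that it is below \(1/1000\). Theorem~\ref{thm:small}, which is not needed for Pang's range, extends the argument to \(n\ge4\).

The first-order conditions from which we start are due to Hwang; see \citet[Lemmas~3.5 and~3.6]{CheonWanless2012}. The closest earlier argument is that of \citet[Section~3]{Dai2026}. They derive the equations \eqref{eq:eigen} below, read them as an eigenvalue equation for a Markov chain, and handle \(7\le n\le13\) by cut estimates certified in each dimension. Permanents with a repeated column are familiar from the proofs of the van der Waerden theorem, and the interpretation of a permanent through independent random choices is standard; see, for example, \citet[Appendix~A]{AaronsonNguyen2014}. The new step is the second-moment inequality of Lemma~\ref{lem:moment}.

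\section{Preliminaries}

Fix \(n\ge2\). Write \(K_n\) for the simplex of nonnegative \(n\times n\) matrices with entry sum \(n\), and \(J_n\) for the all-ones matrix. For \(A=(a_{ij})\in K_n\) with row sums \(r_i\) and column sums \(c_j\), put
\[
 R=\prod_i r_i,\qquad C=\prod_j c_j,\qquad
 P=\per(A)=\sum_{\sigma\in S_n}\prod_i a_{i\sigma(i)},\qquad
 \phi(A)=R+C-P.
\]
The numbers \(\gamma_n=n!/n^n\) decrease with \(n\), and \(\phi(n^{-1}J_n)=2-\gamma_n\). The van der Waerden theorem \citep{Egorychev1981,Falikman1981} states that a nonnegative \(n\times n\) matrix whose row and column sums all equal \(1\) has permanent at least \(\gamma_n\), and that only \(n^{-1}J_n\) attains this value.

From now on \(A\) is any maximizer of \(\phi\) on the compact set \(K_n\), and we abbreviate \(\phi(A)\) to \(\phi\). The inequality \(\phi\ge2-\gamma_n\) reads
\begin{equation}\label{eq:deficit}
 (1-R)+(1-C)+P\le\gamma_n,
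\end{equation}
and all three terms are nonnegative, since \(R,C\le1\) by AM-GM. In particular \(R,C>P\ge0\), so all row and column sums are positive. Applying \(t\le e^{t-1}\) to all factors but one of \(R\), and of \(C\), gives
\begin{equation}\label{eq:line}
 r_ie^{1-r_i}\ge R,\qquad c_je^{1-c_j}\ge C.
\end{equation}

Let \(x_i=1/r_i-1\) and \(y_j=1/c_j-1\). Then \(r_ix_i=1-r_i\) and \(c_jy_j=1-c_j\), so \(\sum_ir_ix_i=\sum_jc_jy_j=0\). We measure the failure of \(A\) to be doubly stochastic by
\[
 X=\sum_i r_ix_i^2=\sum_i x_i,\qquad Y=\sum_j c_jy_j^2=\sum_j y_j.
\]
Permuting columns does not change \(\phi\), so we assume \(c_1\ge\dots\ge c_n\). Then \(d_{jk}=y_k-y_j\) is nonnegative for \(j<k\), and
\begin{equation}\label{eq:pairs}
 \sum_{j<k}c_jc_kd_{jk}^2=n\sum_jc_jy_j^2-\Bigl(\sum_jc_jy_j\Bigr)^2=nY.
\end{equation}
Finally, \(P_{ij}\) denotes the permanent of \(A\) with row \(i\) and column \(j\) deleted.

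\begin{lemma}\label{lem:first}
For all \(i,j\) we have \(P_{ij}\ge P+Rx_i+Cy_j\), with equality if \(a_{ij}>0\).
\end{lemma}

\begin{proof}
The partial derivative of \(\phi\) in the entry \((i,j)\) is \(R/r_i+C/c_j-P_{ij}\). Let \(\lambda\) be the largest of these derivatives. Moving mass from a positive entry to another entry cannot increase \(\phi\), so the derivative equals \(\lambda\) at every positive entry. As \(\phi\) is homogeneous of degree \(n\), Euler's identity gives \(n\phi=\lambda\sum_{i,j}a_{ij}=n\lambda\). Hence \(\lambda=R+C-P\), and the claim follows on rearranging.
\end{proof}

\begin{lemma}\label{lem:sums}
Let \(\alpha=(R-P)/C>0\) and \(\beta=(C-P)/R>0\). Then
\begin{equation}\label{eq:eigen}
 \sum_ja_{ij}y_j=-\alpha r_ix_i,\qquad \sum_ia_{ij}x_i=-\beta c_jy_j,
\end{equation}
and \(\alpha X=\beta Y\). Moreover, for \(j<k\),
\begin{equation}\label{eq:repeat}
 \sum_ia_{ij}P_{ik}\ge P+Cc_jd_{jk}.
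\end{equation}
\end{lemma}

\begin{proof}
Expansion of the permanent along row \(i\) and Lemma~\ref{lem:first} give
\[
 P=\sum_ja_{ij}P_{ij}=Pr_i+Rr_ix_i+C\sum_ja_{ij}y_j.
\]
Since \(1-r_i=r_ix_i\), this is the first equation in \eqref{eq:eigen}. Expansion along column \(j\) gives the second. By these equations, \(\alpha X\) and \(\beta Y\) both equal \(-\sum_{i,j}a_{ij}x_iy_j\). Finally, if \(a_{ij}>0\), then \(P_{ik}\ge P_{ij}+Cd_{jk}\) by Lemma~\ref{lem:first}. Multiplying by \(a_{ij}\) and summing over \(i\) gives \eqref{eq:repeat}.
\end{proof}

\section{Main result}

\begin{lemma}\label{lem:moment}
Let \(\rho=\min_ir_i\). Then
\begin{equation}\label{eq:key}
 \sum_{j<k}(P+Cc_jd_{jk})\,d_{jk}^2\le\frac{2\phi}{C\rho}\,PY+\frac{2\phi^2}{R}\,Y^2.
\end{equation}
\end{lemma}

\begin{proof}
Let each row \(i\) independently choose a column \(\tau(i)\), taking column \(j\) with probability \(a_{ij}/r_i\). We estimate the second moment of
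\[
 W=\sum_iy_{\tau(i)}-\sum_jy_j
\]
from both sides.

By \eqref{eq:eigen}, \(\E y_{\tau(i)}=-\alpha x_i\). Hence \(\E W=-\alpha X-Y=-(1+\beta)Y=-\phi Y/R\). By independence,
\[
 \rho\Var W\le\sum_ir_i\Var y_{\tau(i)}
 =\sum_jc_jy_j^2-\alpha^2\sum_ir_ix_i^2
 =(1-\alpha\beta)Y=\frac{\phi PY}{RC}.
\]
Thus \(2R\,\E W^2\) is at most the right side of \eqref{eq:key}.

For \(j<k\), consider the event that column \(j\) is chosen twice, column \(k\) is not chosen, and every other column is chosen once. Its probability is \((2R)^{-1}\sum_ia_{ij}P_{ik}\). Indeed, this sum counts the weight \(\prod_\ell a_{\ell\tau(\ell)}\) of each such \(\tau\) twice, once for each row \(i\) with \(\tau(i)=j\). On this event \(W=-d_{jk}\), and the events for different pairs are disjoint. By \eqref{eq:repeat}, \(2R\,\E W^2\) is therefore at least the left side of \eqref{eq:key}.
\end{proof}

\begin{theorem}\label{thm:main}
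For \(n\ge9\), and in particular for \(n\ge17\), the maximum of \(\phi\) on \(K_n\) is \(2-n!/n^n\), and it is attained only at \(n^{-1}J_n\).
\end{theorem}

\begin{proof}
Since \(\gamma_n\le\gamma_9<0.001\), we have \(R,C>0.999\) by \eqref{eq:deficit}. The function \(te^{1-t}\) increases up to \(t=1\), decreases afterwards, and is below \(0.999\) at \(t=0.95\) and \(t=1.05\). By \eqref{eq:line}, all row and column sums lie between \(0.95\) and \(1.05\). As \(\phi\le2\), the right side of \eqref{eq:key} is at most \(5PY+9Y^2\).

For the left side, note that \(d_{jk}<0.11\), so \(Cc_j>0.9>8d_{jk}\). Also \(D=\sum_{j<k}d_{jk}^2\) is at least \(0.9\,nY\) by \eqref{eq:pairs}. There are fewer than \(n^2/2\) pairs \(j<k\), so by Cauchy--Schwarz the left side of \eqref{eq:key} is at least
\[
 PD+8\sum_{j<k}d_{jk}^4\ge PD+\frac{16D^2}{n^2}\ge8PY+12Y^2.
\]
Hence \(8PY+12Y^2\le5PY+9Y^2\), which forces \(Y=0\).

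Now \(X=\beta Y/\alpha=0\) as well, so \(A\) is doubly stochastic. Since \(P\le\gamma_n\) by \eqref{eq:deficit}, the van der Waerden theorem gives \(A=n^{-1}J_n\).
\end{proof}

This completes the proof of Pang's theorem. Smaller dimensions require only a more careful comparison of the two sides of \eqref{eq:key}. Following \citet{Kafidov2026}, we now use the fact that \eqref{eq:deficit} bounds the sum of the two product deficits.

\begin{theorem}\label{thm:small}
The conclusion of Theorem~\ref{thm:main} holds for all \(n\ge4\).
\end{theorem}

\begin{proof}
As above, it suffices to show that \(s=\sqrt Y\) is zero. By transposing \(A\) before ordering its columns, we may assume \(R\le C\). Since \(\gamma_n\le3/32\), inequality \eqref{eq:deficit} gives
\[
 2(1-C)+P\le\frac3{32},\qquad C\ge\frac{61}{64},\qquad R-P\ge\frac{29}{32}.
\]

We first bound \(s\). Because \(0.7e^{0.3}<0.95<C\), every \(c_j\) exceeds \(0.7\) by \eqref{eq:line}. For \(t\ge0.7\),
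\[
 t-1-\log t=\int_1^t\frac{u-1}{u}\,\mathrm{d}u
 \ge\frac{(t-1)^2}{2\max\{1,t\}}\ge\frac7{20}\cdot\frac{(t-1)^2}{t}.
\]
Summing over \(t=c_1,\dots,c_n\) gives \(\frac7{20}Y\le-\log C\le\frac{64}{61}(1-C)\). Hence
\(Y\le3(1-C)\le\frac9{64}-\frac32P\le(\frac38-2P)^2\), and so
\begin{equation}\label{eq:s}
 s+2P\le\frac38.
\end{equation}

Next we bound \(T=\sum_{j<k}c_jd_{jk}^3\) from above. Since \(c_1\ge1\), we have \(y_1^2\le Y\). Thus \(y_j\ge y_1\ge-s\), that is, \(1/c_j\ge1-s\) for all \(j\). By \eqref{eq:pairs},
\[
 \sum_{j<k}d_{jk}^2\ge n(1-s)^2s^2\ge4(1-2s)s^2.
\]
By \eqref{eq:eigen}, \(x_i\le s/\alpha\le1.2s\) for all \(i\), so \(1/\rho\le1+1.2s\). Moreover \(\phi\le2C\) and
\[
 \frac{2\phi^2}{RC}\le8+\frac{2(C-R)^2}{RC}\le8+2\Bigl(\frac3{29}\Bigr)^2<8.1.
\]
We divide \eqref{eq:key} by \(C\), insert these bounds, and apply \eqref{eq:s}:
\begin{equation}\label{eq:T}
 T\le\frac{12.8}{C}\,Ps^3+8.1s^4\le8.1(2P+s)s^3\le3.04s^3.
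\end{equation}

Finally we bound \(T\) from below. We have \(c_1\le1/(1-s)\le8/5\), so
\(\sum_jc_j^2=n+\sum_j(c_j-1)^2\le n+c_1s^2\le n+\frac9{40}\le1.06n\). Therefore
\[
 \sum_{j<k}c_jc_k^3\le\sum_{j<k}c_j^2c_k^2
 \le\frac{n-1}{2n}\Bigl(\sum_jc_j^2\Bigr)^2\le1.06^2\binom n2.
\]
H\"older's inequality applied to \eqref{eq:pairs} gives \((ns^2)^3\le T^2\sum_{j<k}c_jc_k^3\). Hence
\[
 T\ge\frac{s^3}{1.06}\sqrt{\frac{2n^2}{n-1}}\ge\frac{s^3}{1.06}\sqrt{\frac{32}3}\ge3.08s^3.
\]
Together with \eqref{eq:T}, this forces \(s=0\).
\end{proof}

\begin{corollary}
Dittert's conjecture holds in every dimension \(n\ge2\).
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:small} with the results of \citet{Sinkhorn1984} for \(n=2\) and \citet{Hwang1987} for \(n=3\).
\end{proof}

\begin{remark}
We do not reprove the two classical cases. For \(n=3\), the matrix
\[
 \frac34\begin{pmatrix}0&1&1\\1&0&0\\1&0&0\end{pmatrix}
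\]
is neither a maximizer nor doubly stochastic, yet it satisfies the conclusion of Lemma~\ref{lem:first} and makes both sides of \eqref{eq:key} equal to \(3/4\).
\end{remark}

\begin{thebibliography}{99}

\bibitem[Aaronson and Nguyen(2014)]{AaronsonNguyen2014}
S.~Aaronson and H.~Nguyen.
Near invariance of the hypercube.
arXiv:1409.7447, 2014.

\bibitem[Cheon and Wanless(2012)]{CheonWanless2012}
G.-S. Cheon and I.~M. Wanless.
Some results towards the Dittert conjecture on permanents.
\emph{Linear Algebra Appl.}, 436:791--801, 2012.

\bibitem[Dai et~al.(2026)]{Dai2026}
X.~Dai, W.~Deng, Y.~Shi, T.~Wu, and Y.~Yang.
A proof of the Dittert conjecture via boundary rigidity.
arXiv:2610.10545, 2026.

\bibitem[Egorychev(1981)]{Egorychev1981}
G.~P. Egorychev.
The solution of van der Waerden's problem for permanents.
\emph{Adv. Math.}, 42:299--305, 1981.

\bibitem[Falikman(1981)]{Falikman1981}
D.~I. Falikman.
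Proof of the van der Waerden conjecture regarding the permanent of a doubly stochastic matrix.
\emph{Math. Notes}, 29:475--479, 1981.

\bibitem[He et~al.(2026)]{He2026}
G.~He, J.~Li, R.~Zuo, X.~Zeng, and Z.~Yang.
IneqAgent: Agentic inequality proving in Lean with symbolic computation.
arXiv:2610.20681, 2026.

\bibitem[Hwang(1986)]{Hwang1986}
S.-G. Hwang.
A note on a conjecture on permanents.
\emph{Linear Algebra Appl.}, 76:31--44, 1986.

\bibitem[Hwang(1987)]{Hwang1987}
S.-G. Hwang.
On a conjecture of E.~Dittert.
\emph{Linear Algebra Appl.}, 95:161--169, 1987.

\bibitem[Kafidov(2026)]{Kafidov2026}
B.~Kafidov.
Dittert's conjecture in dimension 16 via a joint-deficit scaling lemma.
arXiv:2607.19439, 2026.

\bibitem[Knopp and Sinkhorn(1982)]{KnoppSinkhorn1982}
P.~Knopp and R.~Sinkhorn.
Minimum permanents of doubly stochastic matrices with at least one zero entry.
\emph{Linear Multilinear Algebra}, 11:351--355, 1982.

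\bibitem[Li et~al.(2026)]{Li2026}
J.~Li, B.~Xiong, and Z.~Yang.
A proof of the Dittert conjecture in dimension 4 via an exact constrained sum-of-squares certificate.
arXiv:2607.29191, 2026.

\bibitem[Minc(1983)]{Minc1983}
H.~Minc.
Theory of permanents 1978--1981.
\emph{Linear Multilinear Algebra}, 12:227--263, 1983.

\bibitem[Pang(2026)]{Pang2026}
Z.~Pang.
Proof of Dittert's conjecture for dimensions \(n\ge17\).
arXiv:2606.01531, 2026.

\bibitem[Sinkhorn(1984)]{Sinkhorn1984}
R.~Sinkhorn.
A problem related to the van der Waerden permanent theorem.
\emph{Linear Multilinear Algebra}, 16:167--173, 1984.

\end{thebibliography}

\end{document}
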